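# The Liouville comparison principle for the $p$-Laplacian without comparison of gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinchover, Tertikas and Tintarev proved that a subsolution $\psi$ of a nonnegative $p$-Schrödinger equation is a ground state if $\psi$ and $|\nabla\psi|^{p-2}$ are pointwise dominated by the corresponding quantities for the ground state $\varphi$ of another such equation. We replace both hypotheses by weaker integral conditions with optimal exponents. In particular, the gradient hypothesis can be exchanged for a one-sided condition on the potentials. We also characterize solutions of minimal growth variationally. This proves a conjecture of Pinchover and Tintarev and extends the comparison principle to neighbourhoods of infinity.

## 1. Known results

Let $\Omega\subseteq\mathbb R^d$ be a domain, $1<p<\infty$ and $V\in L^\infty_{\rm loc}(\Omega)$. Put
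$$Q_V(u)=\int_\Omega(|\nabla u|^p+V|u|^p),\qquad Q_V'(u)=-\Delta_pu+V|u|^{p-2}u,$$
and write $Q_j=Q_{V_j}$. Solutions, subsolutions and supersolutions of $Q_V'(u)=0$ are understood weakly, in $W^{1,p}_{\rm loc}$.

A positive solution $\varphi$ is a *ground state* if it has a *null sequence*: compactly supported Lipschitz functions $u_k\ge0$ with $u_k\to\varphi$ in $L^p_{\rm loc}$ and $Q_V(u_k)\to0$. Define
$$H(a,\xi)=|\xi|^2(|a|+|\xi|)^{p-2},\qquad E_f(w)=\int H(w\nabla f,f\nabla w),$$
with $H(a,0)=0$. We use the following standard facts.

* **(F1)** Solutions satisfy interior $C^{1,\alpha}$ estimates. The positive part of a subsolution is locally bounded. A positive supersolution is locally bounded away from zero [To, Tr].
* **(F2)** $Q_V\ge0$ on $C_0^\infty(\Omega)$ if and only if there is a positive solution. In that case there is a ground state if and only if the positive $C^1$ supersolution is unique up to a constant factor [PT1].
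* **(F3)** If $f$ is a positive solution, then $Q_V(fw)\asymp E_f(w)$ for compactly supported Lipschitz $w\ge0$ [PTT, Lemma 2.2].

Consider the following hypotheses, with the convention $0^{p-2}=\infty$ for $p<2$.

* **(i)** $Q_1$ has a ground state $\varphi$.
* **(ii)** $Q_0\ge0$, and $\psi$ is a subsolution of $Q_0'(u)=0$ with $\psi_+\ne0$.
* **(iii)** $\psi_+\le C\varphi$.
* **(iv)** $\psi^2|\nabla\psi|^{p-2}\le C\varphi^2|\nabla\varphi|^{p-2}$ a.e. on $\{\psi>0\}$.

Pinchover, Tertikas and Tintarev [PTT, Theorem 1.9 and Remark 1.11] proved that (i)–(iv) imply that $\psi$ is a ground state of $Q_0$. The case $p=2$ is due to Pinchover [P]. A variant for linear nonsymmetric operators is in [ABG].

The theorem was extended to the $(p,A)$-Laplacian by Pinchover and Regev [PR, Theorem 8.1], to Morrey potentials by Pinchover and Psaradakis [PP, Theorem 4.21], and to graphs by Fischer [F]. It underlies the quasilinear Landis theorems of [DP, DKP].

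All these quasilinear versions assume a pointwise comparison of gradients. The one exception I know is [PTT, Remark 1.12], which requires $p<2$ and criticality of the additional functional $\int\varphi^p|\nabla w|^p$. In [PTT, Remark 1.14] the gradient condition is said to be essential for $p>2$, "and presumably also when $p<2$".

## 2. New results

For $p\ne2$ put
$$\kappa=\frac{\min\{p,2\}}{|p-2|}.$$
Assume (i) and (ii), let $(u_k)$ be a null sequence for $\varphi$, and set
$$h=\frac{\psi_+}{\varphi},\quad w_k=\frac{u_k}{\varphi},\quad e_k=H(w_k\nabla\varphi,\varphi\nabla w_k),\quad g_k=\begin{cases}\varphi^p|\nabla w_k|^p,&p>2,\\ e_k,&p<2.\end{cases}$$
Then $g_k\le e_k$ and $\int e_k\asymp Q_1(u_k)\to0$.

**Theorem 1 (main theorem).** *Let $p\neq2$ and assume (i) and (ii). Let $S\subseteq\Omega$ be a measurable set such that*
$$\psi^2|\nabla\psi|^{p-2}\le C(1+h^p)\,\varphi^2|\nabla\varphi|^{p-2}\quad\text{a.e. on }\{\psi>0\}\setminus S.\tag{1}$$
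*Suppose that for some null sequence*
$$\sup_k\int_\Omega h^pe_k<\infty,\tag{a}$$
$$\sup_k\Big(\int_S h^pg_k\Big)^{\kappa}\int_\Omega(V_1-V_0)\,h^pu_k^p<\infty.\tag{b}$$
*Then $\psi$ is a ground state of $Q_0$, and every positive supersolution of $Q_0'(u)=0$ is a multiple of $\psi$.*

The theorem of [PTT] is the special case where $h$ is bounded and $S=\emptyset$. Condition (a) allows unbounded $h$: for example, it holds if $h^p\le C/Q_1(u_k)$ on $\operatorname{supp}u_k$. The choice $S=\Omega$ is always allowed, and then nothing is assumed about $\nabla\psi$. Theorem 11 below is a version for measurable coefficient matrices and $L^1_{\rm loc}$ potentials.

**Corollary 2 (no gradient hypothesis).** *Let $p\ne2$ and assume (i)–(iii). Suppose that for some null sequence and for one of the two signs*
$$\liminf_{k\to\infty}\ Q_1(u_k)^\kappa\int_\Omega(V_0-V_1)_\pm\,u_k^p<\infty.\tag{2}$$
*Then $\psi$ is a ground state of $Q_0$. In particular, (iv) can be deleted if $(V_0-V_1)_+\varphi^p$ or $(V_0-V_1)_-\varphi^p$ is integrable. This includes all pairs with $V_0\ge V_1$, or $V_0\le V_1$, outside a compact set.*

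**Theorem 3 (optimality).** *Let $\Omega=\mathbb R^d$, $d\ge1$, $p\ne2$ and $\varepsilon>0$. For each of the two properties below there are bounded $V_0,V_1$ and a null sequence such that (i), (ii) and the property hold, $\psi$ is a positive solution, and $Q_0$ has no ground state.*

1. *$\psi\asymp\varphi$, and $Q_1(u_k)^{\kappa+\varepsilon}\int|V_0-V_1|u_k^p\to0$.*
2. *Inequality (1) holds with $S=\emptyset$, and $\int h^pe_k\le C\,Q_1(u_k)^{-\varepsilon}$.*

Thus $\kappa$ cannot be increased in (b) or (2), and (a) cannot be relaxed by any power of $Q_1(u_k)$. Part 1 also confirms that (iv) cannot simply be omitted when $p<2$.

In two model situations we obtain the exact range of validity.

| Case | $\Omega$ | $t$ | $N$ | $\rho^p$ | range of $\beta$ |
|---|---|---|---|---|---|
| A | $\mathbb R^d$ | $1+\lvert x\rvert$ | $t^\beta$ | $t^{1-d+\alpha}$ | $\beta>-p$ |
| B | $\mathbb R^d\setminus\{0\}$, $d\ge2$ | $1+\lvert\log\lvert x\rvert\rvert$ | $\lvert x\rvert^{-p}t^\beta$ | $\lvert x\rvert^{p-d}t^\alpha$ | $\beta>0$ |

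**Theorem 4.** *Let $p>2$. In either case consider the statement: "if $Q_V\ge0$ and one of $V_+,V_-$ is at most $CN$, then every subsolution with $0\ne\psi_+\le C\rho$ is a ground state." This statement is true if and only if*
$$\alpha+\frac{p-2}{p}\,\beta\le1.$$

Case B with $\alpha=0$ is the Hardy example [PTT, Example 3.2]. Its gradient assumption can therefore be replaced by a one-sided bound $C|x|^{-p}(1+|\log|x||)^{p/(p-2)}$ on $V$, and this power of the logarithm is optimal.

Finally we localize the principle at infinity. Let $Q_V\ge0$ and let $K_0\subset\Omega$ be compact. A positive solution $f$ in $\Omega\setminus K_0$ has *minimal growth*, written $f\in\mathcal M_V(K_0)$, if the following holds. For every nonempty smooth compact $K\subset\Omega$ with $K_0\subset\operatorname{int}K$, and every positive supersolution $v\in C(\Omega\setminus\operatorname{int}K)$ in $\Omega\setminus K$, the inequality $f\le v$ on $\partial K$ implies $f\le v$ in $\Omega\setminus K$.

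A *cutoff* is a bounded, nonnegative, compactly supported $W^{1,p}$ function. A sequence of cutoffs is *exhausting* if on each compact set it is eventually equal to $1$.

**Theorem 5.** *Let $d\ge2$, $1<p<\infty$ and $Q_V\ge0$. For a positive solution $f$ in $\Omega\setminus K_0$ the following are equivalent.*

1. *$f\in\mathcal M_V(K_0)$.*
2. *$f\in\mathcal M_V(K_1)$ for some compact $K_1\supseteq K_0$.*
3. *$E_f(w_k)\to0$ for some exhausting sequence.*
4. *$E_f(w_k)$ is bounded for some exhausting sequence.*

For $p\neq 2$, the implication $2\Rightarrow1$ was proved in [PT2, Proposition 5.2] assuming the strong comparison principle. Its case $K_0=\emptyset$ is Conjecture 6.2 of [PT3], of which I know no earlier proof. A sufficient variational condition was given in [PT2, Theorem 7.1] under the assumption $\nabla f\ne0$.

**Corollary 6.** *Let $d\ge2$, $p\ne2$ and $Q_0,Q_1\ge0$. Let $\varphi\in\mathcal M_{V_1}(K_0)$, and let $\psi$ be a positive solution of $Q_0'(u)=0$ in $\Omega\setminus K_0$. Take an exhausting sequence with $E_\varphi(w_k)\to0$ and put $u_k=\varphi w_k$. Suppose that (1), (a) and (b) hold with $\Omega$ replaced by $\Omega\setminus K$, where $K$ is a compact neighbourhood of $K_0$. Then $\psi\in\mathcal M_{V_0}(K_0)$.*

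**Sources of the method.** Lemma 8 is a Picone-type computation in the tradition of [DS, AH]. Inequality (5) is a shifted Young inequality as in [DE]. Lemma 10 adapts the bounded-energy argument of Berestycki, Caffarelli and Nirenberg [BCN]. For $p>2$, Hölder's inequality was applied to the simplified energy in [DeP]. The main new estimate is Proposition 9.

## 3. Two algebraic inequalities

In a Euclidean space put $J(a)=|a|^{p-2}a$ and
$$B(b,a)=|b|^p+(p-1)|a|^p-p\langle J(a),b\rangle,\qquad D(a,b)=|a-b|^2(|a|+|b|)^{p-2}.$$
The functions $B,D,H$ are jointly homogeneous of degree $p$, and $|a|+|b-a|\asymp|a|+|b|$. We use the standard estimates
$$B(b,a)\asymp H(a,b-a)\asymp D(a,b),\tag{3}$$
$$|J(b)-J(a)|\le C|b-a|(|a|+|b|)^{p-2}.\tag{4}$$
For (3) see the proof of [PTT, Lemma 2.2]. All constants in this section depend only on $p$.

Put $\omega(\lambda)=\max\{\lambda^{-1},\lambda^{1-p}\}$. For $p\ne2$ put $\theta=\min\{p/2,2/p\}$, so that $\kappa=\theta/(1-\theta)$. Let $H_*(a,\xi)=|\xi|^p$ if $p>2$, and $H_*=H$ if $p<2$. In both cases $H_*\le H$.

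**Lemma 7.** *For all vectors $a,b,\xi$ and all $\lambda>0$,*
$$|J(b)-J(a)|\,|\xi|\le C\lambda D(a,b)+C\omega(\lambda)\min\{H(a,\xi),H(b,\xi)\}.\tag{5}$$
*If $p\neq 2$, then also*
$$H(b,\xi)\le C\,H(a,\xi)+C\,H_*(a,\xi)^\theta D(a,b)^{1-\theta}.\tag{6}$$

*Proof.* Let $s=|b-a|$, $t=|\xi|$ and $\Phi(r)=r(|a|+r)^{p-2}$. The function $\Phi$ is increasing, and $\Phi(t/\lambda)\le\omega(\lambda)\Phi(t)$. Distinguishing the cases $t\le\lambda s$ and $t>\lambda s$ gives
$$t\Phi(s)\le\lambda s\Phi(s)+\omega(\lambda)\,t\Phi(t).$$
By (3) and (4), this proves (5) with $H(a,\xi)$. Interchanging $a$ and $b$ gives the minimum.

For $p>2$ we have
$$H(b,\xi)\le t^2(|a|+t+s)^{p-2}\le CH(a,\xi)+Ct^2s^{p-2}.$$
Since $s^p\le D(a,b)$, this proves (6).

Let $p<2$. If $|b|+t\ge|a|/2$, then $|a|+t\le3(|b|+t)$, so $H(b,\xi)\le3^{2-p}H(a,\xi)$. Otherwise $D(a,b)\asymp|a|^p$ and $H(a,\xi)\asymp t^2|a|^{p-2}$. In that case (6) follows from
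$$H(b,\xi)\le t^p=(t^2|a|^{p-2})^{p/2}(|a|^p)^{1-p/2}.\qquad\square$$

## 4. A general criterion

In this section only, we allow $V\in L^1_{\rm loc}(\Omega)$ and a measurable symmetric matrix $A(x)$ that is locally bounded and locally uniformly positive definite. Inner products and norms are those of $A(x)$, so $\langle\xi,\eta\rangle=A(x)\xi\cdot\eta$. Section 3 applies at each point with the same constants.

A subsolution is a function $\psi\in W^{1,p}_{\rm loc}$ with $V|\psi|^{p-1}\in L^1_{\rm loc}$ such that
$$\int\big(\langle J(\nabla\psi),\nabla\eta\rangle+V|\psi|^{p-2}\psi\,\eta\big)\le0\qquad\text{for all }0\le\eta\in C_0^\infty(\Omega).$$
By mollification, this holds for every cutoff $\eta$. Supersolutions satisfy the reverse inequality. Positive supersolutions are assumed to be locally bounded away from zero.

Call $(X,W)\in L^p_{\rm loc}(\Omega;\mathbb R^d)\times L^1_{\rm loc}(\Omega)$ a *Riccati pair* if, for every cutoff $\eta$,
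$$\int\big((p-1)|X|^p\eta-\langle J(X),\nabla\eta\rangle\big)\le\int(V+W)\eta.\tag{7}$$
The pair $(0,-V)$ is an example. So is $(\nabla v/v,W)$, whenever $v$ is a positive supersolution for the potential $V+W$; to see this, test with $\eta v^{1-p}$. If $v$ is a solution, equality holds in (7).

Fix a subsolution $\psi$ such that $u=\psi_+$ is locally bounded.

**Lemma 8.** *There is $c=c(p)>0$ such that, for every Riccati pair and every cutoff $w$,*
$$c\int w^pD(uX,\nabla u)\le\int Wu^pw^p+p\int|J(w\nabla u)-J(wuX)|\,|u\nabla w|.$$

*Proof.* Testing the subsolution inequality with $uw^p$ gives
$$\int\big(w^p|\nabla u|^p+p\langle J(w\nabla u),u\nabla w\rangle\big)\le-\int Vu^pw^p.$$
Taking $\eta=(uw)^p$ in (7) gives
$$\int\big((p-1)w^p|uX|^p-pw^p\langle J(uX),\nabla u\rangle-p\langle J(wuX),u\nabla w\rangle\big)\le\int(V+W)u^pw^p.$$
The sum of these inequalities is
$$\int w^pB(\nabla u,uX)+p\int\langle J(w\nabla u)-J(wuX),u\nabla w\rangle\le\int Wu^pw^p.$$
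Now use (3). $\square$

For a Riccati pair, a measurable set $S$ and a cutoff $w$, define
$$F(w)=\int_{\Omega\setminus S}H(w\nabla u,u\nabla w)+\int_Su^pH(wX,\nabla w),$$
$$G(w)=\int_Su^pH_*(wX,\nabla w),\qquad M(w)=\Big(\int_\Omega Wu^pw^p\Big)_+.$$
None of these quantities involves $\nabla u$ on $S$.

**Proposition 9.** *For $p\ne2$,*
$$E_u(w)\le C(p)\big(F(w)+G(w)^\theta M(w)^{1-\theta}\big).$$

*Proof.* Put $a=wuX$, $b=w\nabla u$, $\xi=u\nabla w$ and $I=\int D(a,b)$. The number $I$ is finite because $a,b\in L^p$. Lemma 8 and (5) give
$$cI\le M+C\lambda I+C\omega(\lambda)F.$$
Taking $\lambda$ small, we get $I\le C(F+M)$. Now apply (6) on $S$, followed by Hölder's inequality:
$$E_u(w)=\int H(b,\xi)\le CF+CG^\theta I^{1-\theta}\le CF+CG^\theta(F+M)^{1-\theta}.$$
Since $G\le F$, the claim follows. $\square$

The next lemma shows that bounded energy is enough for rigidity.

**Lemma 10.** *Let $a,b\in L^p_{\rm loc}(\Omega;\mathbb R^d)$ and $0\le q\in L^\infty_{\rm loc}(\Omega)$. Suppose that for every cutoff $w$,*
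$$\int w^pD(a,b)\le C\int|J(wb)-J(wa)|\,|q\nabla w|.$$
*If there are cutoffs $w_k\to1$ a.e. with $L:=\sup_k\int H(w_kb,q\nabla w_k)<\infty$, then $a=b$ a.e.*

*Proof.* Put $z_k=\min\{1,2w_k\}$ and $Z_k=\{w_k<1/2\}$. Then $\nabla z_k=0$ a.e. outside $Z_k$, and $\int H(z_kb,q\nabla z_k)\le2^pL$. By (5), for every $\lambda>0$,
$$\int z_k^pD(a,b)\le C\lambda\int_{Z_k}z_k^pD(a,b)+C\omega(\lambda)L.\tag{8}$$
First take $\lambda$ small and absorb the first term on the right. Fatou's lemma gives $D(a,b)\in L^1(\Omega)$.

Next fix any $\lambda>0$ and let $k\to\infty$ in (8). Since $\mathbf 1_{Z_k}\to0$ a.e., dominated convergence gives $\int D(a,b)\le C\omega(\lambda)L$. Finally, $\omega(\lambda)\to0$ as $\lambda\to\infty$. $\square$

**Theorem 11.** *Let $p\ne2$, and let $\psi$ be a subsolution with $0\ne\psi_+\in L^\infty_{\rm loc}$. Suppose there are a Riccati pair, a measurable set $S$ and cutoffs $w_k\to1$ a.e. such that*
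$$\sup_k\big(F(w_k)+G(w_k)^\kappa M(w_k)\big)<\infty.$$
*Then every positive supersolution is a positive multiple of $\psi$.*

*Proof.* Since $G^\theta M^{1-\theta}=(G^\kappa M)^{1-\theta}$, Proposition 9 shows that $E_u(w_k)$ is bounded.

Let $v$ be a positive supersolution. Apply Lemma 8 again, now to the pair $(\nabla v/v,0)$. This gives the hypothesis of Lemma 10 with $a=u\nabla v/v$, $b=\nabla u$ and $q=u$. Hence $\nabla(u/v)=0$ a.e., so $u=cv$ for a constant $c$. Since $u\ne0$, we have $c>0$. Thus $u>0$ a.e. and $\psi=u=cv$. $\square$

*Remark.* The theorems of [PR, PP] allow two different matrices. Their pointwise hypotheses make $\psi_+$ locally bounded and give $E_{\psi_+}\le CE_\varphi$, each energy being taken with its own matrix. They therefore fall under the case $S=\emptyset$ of Theorem 11. So does [PTT, Remark 1.12], because $H(a,\xi)\le|\xi|^p$ for $p<2$.

## 5. Proofs of the comparison results

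**Proof of Theorem 1.** Pass to a subsequence along which $w_k\to1$ a.e. We apply Theorem 11 with $V=V_0$ and the pair $(\nabla\varphi/\varphi,\,V_1-V_0)$. By homogeneity,
$$G(w_k)=\int_Sh^pg_k,\qquad M(w_k)=\Big(\int(V_1-V_0)h^pu_k^p\Big)_+.$$
So $G(w_k)^\kappa M(w_k)$ is bounded, by (b).

On $S$ the integrand of $F(w_k)$ equals $h^pe_k$. To estimate it outside $S$, note that $H(a,\xi)$ is comparable to the maximum of $|\xi|^p$ and $|a|^{p-2}|\xi|^2$ if $p>2$, and to their minimum if $p<2$. Replace $(a,\xi)=(w_k\nabla\varphi,\varphi\nabla w_k)$ by $(w_k\nabla\psi,\psi\nabla w_k)$. By (1), on $\{\psi>0\}\setminus S$ this multiplies each of the two quantities by at most $C(1+h^p)$. On $\{\psi\le0\}$ the integrand vanishes. Hence
$$F(w_k)\le C\int(1+h^p)e_k,$$
which is bounded by (a) and (F3).

By Theorem 11, every positive supersolution is a multiple of $\psi$. Since $Q_0\ge0$, (F2) shows that one exists and that $\psi$ is a ground state. $\square$

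**Proof of Corollary 2.** From $0\le Q_0(u_k)=Q_1(u_k)+\int(V_0-V_1)u_k^p$ we get
$$\int(V_0-V_1)_-u_k^p\le Q_1(u_k)+\int(V_0-V_1)_+u_k^p.$$
So (2) with the plus sign implies (2) with the minus sign. Since $h$ is bounded and $\int g_k\le\int e_k\le CQ_1(u_k)$, conditions (a) and (b) hold along a subsequence with $S=\Omega$.

For the last assertions, replace $u_k$ by $\min\{u_k,\varphi\}$. This does not increase $e_k$, so by (F3) it is again a null sequence. The integral in (2) is then at most $\int(V_0-V_1)_\pm\varphi^p$. $\square$

**Proof of sufficiency in Theorem 4.** Increasing $\alpha$, we may assume that $\alpha=1-\beta(p-2)/p$. With $\nu=1+\beta/p>0$ we then have
$$\alpha+1-p=-(p-2)\nu,\qquad\alpha+\beta+1=2\nu.$$
Use the pair $(0,-V)$, the set $S=\Omega$ and the cutoffs $w_k=\min\{1,(2-t/k)_+\}$. In both cases, polar coordinates give
$$F(w_k)=G(w_k)\le C\int\rho^p|\nabla w_k|^p\le Ck^{-(p-2)\nu},\qquad\int_{\{t\le2k\}}N\rho^p\le Ck^{2\nu}.$$
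If $V_-\le CN$, it follows that $M(w_k)\le Ck^{2\nu}$.

If $V_+\le CN$, use $Q_V(\rho w_k)\ge0$ and $|\nabla(\rho w_k)|^p\le CN\rho^p\mathbf 1_{\{t\le2k\}}$. These give
$$M(w_k)\le C\int V_-\rho^pw_k^p\le C\int\big(|\nabla(\rho w_k)|^p+V_+\rho^pw_k^p\big)\le Ck^{2\nu}.$$
Since $\kappa=2/(p-2)$, the product $G^\kappa M$ is bounded. Apply Theorem 11 and (F2). $\square$

## 6. Counterexamples

Write $r=|x|$. Let $y(r)$ be a function such that $\sigma=|y|^{p-2}y$ is locally Lipschitz on $(0,\infty)$. Then $f=\exp\int_1^ry$ is a positive solution in $\mathbb R^d\setminus\{0\}$ for the potential
$$V=\sigma'+\frac{d-1}{r}\,\sigma+(p-1)|y|^p.\tag{9}$$
If $y=0$ near $0$, it is a solution in $\mathbb R^d$. By (F2), $Q_V\ge0$. Put $\mu=r^{d-1}f^p$ and
$$\tau=\begin{cases}\mu^{-1}|y|^{2-p},&p>2,\\ \mu^{-1}|y|^{2-p}+\mu^{-1/(p-1)},&p<2.\end{cases}$$

**Lemma 12.** *If $\int^\infty\tau\,dr<\infty$, then $Q_V$ has no ground state.*

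*Proof.* Otherwise $f$ is a ground state, by (F2). By (F3) there are Lipschitz cutoffs $w_k\to1$ in $L^1_{\rm loc}$ with $E_f(w_k)\to0$.

Put $Y=\nabla f/f$ and $z_k=\min\{1,(2w_k-1)_+\}$. Then $z_k\to1$ in $L^1_{\rm loc}$. Since $1/2<w_k<1$ a.e. where $\nabla z_k\ne0$, we have $\int f^pH(Y,\nabla z_k)\le CE_f(w_k)$.

If $|\xi|\ge\tau$, then $\mu H(Y,\xi)\ge c|\xi|$. Hence
$$|\nabla z_k|\le\tau+C\mu H(Y,\nabla z_k).$$
Integrate this along rays to infinity. The mean of $z_k$ over any centred sphere of radius at least $R$ is then at most $\int_R^\infty\tau+CE_f(w_k)$. Average over radii in $[R,R+1]$ and let $k\to\infty$. We obtain $1\le\int_R^\infty\tau$, which is false for large $R$. $\square$

**Oscillating solutions.** Choose a frequency $m$ and a profile $f_0$ of one of two forms:

* $m=r^b$ with $b>-1$, and $f_0=r^a$;
* $m=r^{-1}(\log r)^b$ with $b>0$, and $f_0=r^a(\log r)^{a'}$.

Let $\Theta(r)=\int_3^rm$ and $\delta=f_0'/(mf_0)$. The function $\delta$ is eventually monotone and tends to $0$. Moreover $|m'|/m+|\delta'|\le C/r$ and $rm\to\infty$.

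Let $s(\Theta)=|\sin\Theta|^{1/(p-1)}\operatorname{sgn}\sin\Theta$, and let $\bar s$ be the mean of $|s|$ over a period. Choose $r_0>3$ such that $\sin\Theta(r_0)=0$ and $|\delta|\le\bar s/2$ on $[r_0,\infty)$. Define
$$y=0\quad(r\le r_0),\qquad y=m\Big(s(\Theta)+\frac{\delta}{\bar s}\,|s(\Theta)|\Big)\quad(r\ge r_0).$$
For $r\ge r_0$ we claim that
$$|y|\asymp m|\sin\Theta|^{1/(p-1)},\qquad |V|\le Cm^p,\qquad f\asymp f_0.\tag{10}$$

The first relation is immediate. For the second, note that $\sigma=m^{p-1}(1\pm\delta/\bar s)^{p-1}\sin\Theta$, where the sign is that of $\sin\Theta$. So $\sigma$ is locally Lipschitz with $|\sigma'|\le Cm^p$, and (9) applies. For the third,
$$\log\frac f{f_0}=\text{const}+\int s(\Theta)\,d\Theta+\int\delta\,\Big(\frac{|s(\Theta)|}{\bar s}-1\Big)d\Theta.$$
Both periodic functions here have mean zero. So the first integral is bounded, and the second is bounded by Dirichlet's test.

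For $p>2$, the function $|\sin\Theta|^{-(p-2)/(p-1)}$ is integrable over a period. Also $r$, $m$ and $f_0$ vary by bounded factors over each period. Consequently
$$p>2,\quad\int^\infty\mu^{-1}m^{2-p}\,dr<\infty\quad\Longrightarrow\quad\int^\infty\tau\,dr<\infty.\tag{11}$$

**Proof of necessity in Theorem 4.** Suppose that $\alpha+\beta(p-2)/p>1$.

In case A take $m=r^{\beta/p}$ and $f_0^p=r^{1-d+\alpha}$. Then $\mu^{-1}m^{2-p}\asymp r^{-\alpha-\beta(p-2)/p}$.

In case B take $m=r^{-1}(\log r)^{\beta/p}$ and $f_0^p=r^{p-d}(\log r)^\alpha$. Then $\mu^{-1}m^{2-p}\asymp r^{-1}(\log r)^{-\alpha-\beta(p-2)/p}$. In this case also modify $y$ on $(0,2)$, keeping $\sigma$ locally Lipschitz, so that $y=1/r$ on $(0,1)$. Near the origin this gives $f\asymp r$ and $|V|\le Cr^{-p}$.

In both cases $|V|\le CN$ and $0<f\le C\rho$. By (11) and Lemma 12, $f$ is not a ground state. $\square$

**Proof of Theorem 3.** For $\gamma\ge0$ put $a=(\gamma+1-d)/p$. We use two solutions in $\mathbb R^d$:

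* $O_\gamma$ is the oscillating solution with $m=1$ and $f_0=r^a$.
* $P_\gamma$ is the solution with $y=0$ for $r\le1$, $y=a/r$ for $r\ge2$, and $\sigma$ affine on $[1,2]$.

Both have bounded potentials and satisfy $\mu\asymp r^\gamma$ at infinity. In particular $O_\gamma\asymp P_\gamma$. Lemma 12 and (11) show that $O_\gamma$ is not a ground state if $\gamma>1$. If $p<2$, then for $P_\gamma$ we have $\tau\le C(r^{p-2-\gamma}+r^{-\gamma/(p-1)})$. So in that case $P_\gamma$ is not a ground state if $\gamma>p-1$.

For large $k$ choose a radial Lipschitz function $0\le\zeta_k\le1$, equal to $1$ for $r\le k$ and to $0$ for $r\ge2k$. We can arrange that $|\nabla\zeta_k|\le C/k$, and that $\nabla\zeta_k=0$ where $|\sin\Theta|<1/2$. Put $w_k=\zeta_k^2$, so that $w_k^{p-2}|\nabla w_k|^2\le Ck^{-2}$. For $O_\gamma$ we have $|y|\asymp1$ wherever $\nabla w_k\neq0$. Therefore
$$E_{O_\gamma}(w_k)\le Ck^{\gamma-1}\quad\text{for all }p,\qquad E_{P_\gamma}(w_k)\le Ck^{\gamma+1-p}\quad\text{for }p>2.$$
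In each example below, these bounds and (F3) show that $u_k=\varphi w_k$ is a null sequence.

*Part 1, $p>2$.* Take $1<\gamma<p-1$, $\varphi=P_\gamma$ and $\psi=O_\gamma$. Then
$$Q_1(u_k)^{\kappa+\varepsilon}\int|V_0-V_1|u_k^p\le Ck^{(\kappa+\varepsilon)(\gamma+1-p)+\gamma+1}.$$
As $\gamma\downarrow1$, the exponent tends to $-\varepsilon(p-2)<0$. Choose $\gamma$ close to $1$.

*Part 1, $p<2$.* Take $p-1<\gamma<1$, $\varphi=O_\gamma$ and $\psi=P_\gamma$. The exponent is now $(\kappa+\varepsilon)(\gamma-1)+\gamma+1$. As $\gamma\downarrow p-1$, it tends to $-\varepsilon(2-p)<0$. Choose $\gamma$ close to $p-1$.

*Part 2.* Take $\varphi=O_0$ and $\psi=O_{1+\varepsilon}$, with the same $r_0$. By (10), $|\nabla\psi|/\psi\asymp|\nabla\varphi|/\varphi$, which gives (1) with $S=\emptyset$. Also $Q_1(u_k)\le C/k$, and $h^p\asymp r^{1+\varepsilon}$ at infinity. Hence $\int h^pe_k\le Ck^\varepsilon\le CQ_1(u_k)^{-\varepsilon}$. $\square$

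## 7. Minimal growth

**Proof of Theorem 5.** The implications $1\Rightarrow2$ and $3\Rightarrow4$ are trivial.

*$2\Rightarrow3$.* Fix a smooth compact $K$ with $K_1\subset\operatorname{int}K$, and a smooth exhaustion $(\Omega_n)$ of $\Omega$ with $K\subset\Omega_1$. Let $f_n\ge0$ solve the equation in $\Omega_n\setminus K$, with boundary values $f$ on $\partial K$ and $0$ on $\partial\Omega_n$. By [PT2, Lemmas 5.4 and 5.5], these solutions exist, and they increase to $f$ because $f\in\mathcal M_V(K_1)$. By (F1), $f_n\to f$ in $C^1_{\rm loc}(\Omega\setminus K)$.

Choose a smooth function $0\le\zeta\le1$ that vanishes near $K$ and equals $1$ outside a compact set $K'$. Put $X=\nabla f/f$. The test functions $f_n\zeta^p$ and $(f_n\zeta)^p$ belong to $W_0^{1,p}(\Omega_n\setminus K)$. So the computation of Lemma 8 applies with $W=0$, and gives
$$c\int_{\Omega_n\setminus K'}D(f_nX,\nabla f_n)\le p\int|J(\zeta\nabla f_n)-J(\zeta f_nX)|\,f_n|\nabla\zeta|.$$
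The right side tends to $0$, because $\operatorname{supp}\nabla\zeta$ is a compact subset of $\Omega\setminus K$.

Define $w_n=1$ on $K'$, $w_n=\min\{1,2f_n/f\}$ on $\Omega_n\setminus K'$, and $w_n=0$ elsewhere. By local uniform convergence, for large $n$ these are cutoffs and they form an exhausting sequence. Since $f\nabla(f_n/f)=\nabla f_n-f_nX$, estimate (3) gives
$$E_f(w_n)\le2^p\int_{\Omega_n\setminus K'}H(f_nX,\nabla f_n-f_nX)\longrightarrow0.$$

*$4\Rightarrow1$.* Let $K$ and $v$ be as in the definition of minimal growth, with $f\le v$ on $\partial K$. It suffices to prove $f\le(1+\varepsilon)v$ for every $\varepsilon>0$. So we may assume that $f<v$ near $\partial K$.

Put $U=\{x\in\Omega\setminus K:f>v\}$, $X=\nabla v/v$ and $Y=\nabla f/f$. For any cutoff $w$ in $\Omega$, the function $\eta=(f^p-v^p)_+w^p$ is a cutoff in $\Omega\setminus K$. In that set, (7) holds for $(X,0)$, and it holds with equality for $(Y,0)$. Subtracting gives
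$$\int\big((p-1)(|X|^p-|Y|^p)\eta+\langle J(Y)-J(X),\nabla\eta\rangle\big)\le0.$$
On $U$ we have $\nabla\eta=p(f^pY-v^pX)w^p+p(f^p-v^p)w^{p-1}\nabla w$. The inequality therefore becomes
$$\int_Uw^p\big(f^pB(Y,X)+v^pB(X,Y)\big)\le-p\int_U(f^p-v^p)w^{p-1}\langle J(Y)-J(X),\nabla w\rangle.$$
Drop the nonnegative term $v^pB(X,Y)$, and use (3) together with $0<f^p-v^p\le f^p$ on $U$. This gives the hypothesis of Lemma 10 with
$$a=\mathbf 1_UfX,\qquad b=\mathbf 1_U\nabla f,\qquad q=\mathbf 1_Uf.$$
Hence $\nabla(f/v)=0$ a.e. on $U$. The function $(f/v-1)_+$, extended by zero on $K$, thus lies in $W^{1,p}_{\rm loc}(\Omega)$ and has zero gradient. Since $\Omega$ is connected, it vanishes identically. $\square$

**Proof of Corollary 6.** Choose a smooth function $0\le\zeta\le1$ that vanishes near $K$ and equals $1$ outside a compact set $K'$. Proposition 9 does not use connectedness. Apply it in $\Omega\setminus K$ to the cutoffs $\zeta w_k$, with the pair $(\nabla\varphi/\varphi,V_1-V_0)$ and the set $S\setminus K'$.

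For large $k$ we have $w_k=1$ near $K'$. So the contributions of $K'\setminus K$ to all the integrals are finite and independent of $k$. As in the proof of Theorem 1, $F(\zeta w_k)$ is bounded, and
$$G(\zeta w_k)\le\int_Sh^pg_k\le C,\qquad M(\zeta w_k)\le C+\Big(\int_{\Omega\setminus K}(V_1-V_0)h^pu_k^p\Big)_+.$$
By (b) and Proposition 9, $E_\psi(w_k)\le E_\psi(\zeta w_k)$ is bounded. Theorem 5 gives $\psi\in\mathcal M_{V_0}(K_0)$. $\square$

## References

Theorem numbers refer to the arXiv versions.

[ABG] A. Arapostathis, A. Biswas, D. Ganguly, Certain Liouville properties of eigenfunctions of elliptic operators, *Trans. Amer. Math. Soc.* 371 (2019).

[AH] W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, *Nonlinear Anal.* 32 (1998).

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, *Ann. Scuola Norm. Sup. Pisa* 25 (1997).

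[DE] L. Diening, F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, *Forum Math.* 20 (2008).

[DeP] B. Devyver, Y. Pinchover, Optimal $L^p$ Hardy-type inequalities, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016).

[DKP] U. Das, M. Keller, Y. Pinchover, On the Landis conjecture for positive quasi-linear operators on graphs, arXiv:2509.20559.

[DP] U. Das, Y. Pinchover, The Landis conjecture via Liouville comparison principle and criticality theory, arXiv:2405.11695.

[DS] J. I. Díaz, J. E. Saá, Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires, *C. R. Acad. Sci. Paris* 305 (1987).

[F] F. Fischer, A non-local quasi-linear ground state representation and criticality theory, arXiv:2204.05391.

[P] Y. Pinchover, A Liouville-type theorem for Schrödinger operators, *Comm. Math. Phys.* 272 (2007).

[PP] Y. Pinchover, G. Psaradakis, On positive solutions of the $(p,A)$-Laplacian with a potential in Morrey space, *Anal. PDE* 9 (2016); arXiv:1508.04961.

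[PR] Y. Pinchover, N. Regev, Criticality theory of half-linear equations with the $(p,A)$-Laplacian, *Nonlinear Anal.* 119 (2015); arXiv:1409.3346.

[PT1] Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, *Calc. Var. Partial Differential Equations* 28 (2007).

[PT2] Y. Pinchover, K. Tintarev, On positive solutions of minimal growth for singular $p$-Laplacian with potential term, *Adv. Nonlinear Stud.* 8 (2008); arXiv:0707.2169.

[PT3] Y. Pinchover, K. Tintarev, On positive solutions of $p$-Laplacian-type equations, *Oper. Theory Adv. Appl.* 193 (2009); arXiv:0901.0847.

[PTT] Y. Pinchover, A. Tertikas, K. Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 25 (2008); arXiv:math/0609126.

[To] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984).

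[Tr] N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967).
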